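# Polyconvex gradient flows: non-uniqueness for all Lipschitz data, and under the energy identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** For all $m,n\ge2$ and $p>2$ we construct a smooth strongly polyconvex integrand of $p$-growth whose gradient flow has two properties. First, every Lipschitz map is a uniform limit of Lipschitz weak solutions that have the same boundary values and are nowhere $C^1$ on every time slice. Second, $C^1$-close to the initial value of any smooth solution with fixed boundary values, there is a $C^1$ datum with infinitely many solutions satisfying the local energy identity from time zero on. The first statement is false for quadratic growth when $m=n=2$. The second is false for $C^{1,\alpha}$ data.

## 1. Introduction

Let $m,n\ge2$ and $\mathbb M=\mathbb R^{m\times n}$. Let $\Omega\subset\mathbb R^n$ be a bounded Lipschitz domain and $Q=\Omega\times(0,T)$. We study the gradient flow
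$$u_t=\operatorname{div}DF(Du)\tag{1}$$
of $\mathcal E(u)=\int_\Omega F(Du)\,dx$.

We call $F$ *strongly polyconvex* if $F(A)=\nu|A|^2+G(A,M(A))$, where $\nu>0$, $G$ is smooth and convex, and $M(A)$ lists the $2\times2$ minors of $A$. With $d(A)=G_M(A,M(A))$ we then have
$$F(A+X)\ge F(A)+DF(A):X+d(A)\cdot M(X)+\nu|X|^2.\tag{2}$$

### Known results

Müller and Šverák [MS] found nowhere $C^1$ Lipschitz critical points of quasiconvex energies, and Székelyhidi [Sz] did so for polyconvex energies. Müller, Rieger and Šverák [MRS] treated (1) with a small Hölder forcing term. Yan [Y1, Y2] removed the forcing for $m=n=2$.

The strongest parabolic result I know is that of Guo, Kim and Yan [GKY, Theorems 2.1, 2.2, Corollary 2.3]. For all $m,n\ge2$ they give a strongly polyconvex $F$ such that, for *certain* smooth data, (1) has infinitely many Lipschitz solutions that are nowhere $C^1$ in $Q$. Liao and Yan [LY] subsequently proved the stationary analogue.

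These results leave two questions.

* The data must come from a subsolution with values in a particular bounded set. Can all data be treated?
* The non-unique solutions starting from affine data raise the energy above its initial value, as Yan observes in [Y2]. Stationary solutions satisfy the energy identity, but give no non-uniqueness for the initial value problem. Does the energy identity restore uniqueness?

### New results

**Definition.** A *wild solution* is a distributional solution $u\in C(\overline Q;\mathbb R^m)$ of (1), with $Du\in L^\infty(Q)$, that has the following properties.

* **(W1)** $Du\in C((0,T);L^2(\Omega))$. The derivative $u_t$ is continuous in $Q$, and bounded on $\Omega\times I$ for each compact $I\subset(0,T)$.
* **(W2)** For all $0<s<t<T$ and $\phi\in C^\infty(\mathbb R^{n+1})$, the local energy identity holds:
$$\int_\Omega F(Du)\phi\,\Big|_s^t+\int_s^t\!\!\int_\Omega|u_t|^2\phi=\int_s^t\!\!\int_\Omega \big(F(Du)\phi_t-u_t\cdot DF(Du)\nabla\phi\big).\tag{3}$$
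* **(W3)** There is $c>0$ such that, for every $t\in(0,T)$, the essential oscillation of $Du(\cdot,t)$ on every nonempty open subset of $\Omega$ is at least $c$.

Taking $\phi=1$ in (3) gives $\mathcal E(u(t))+\int_s^t\|u_t\|_2^2=\mathcal E(u(s))$.

**Theorem A (all data).** For every $p>2$ there is a strongly polyconvex $F$ on $\mathbb M$, with
$$F(A)\ge c|A|^p,\qquad |D^jF(A)|\le C_j(1+|A|)^{\max(p-j,0)}\quad(j\ge0),$$
and with the following property. For all $\Omega$, $T$, $\varepsilon>0$ and every Lipschitz map $\bar u:\overline Q\to\mathbb R^m$, there are infinitely many Lipschitz wild solutions with $u=\bar u$ on $\partial Q$ and $\|u-\bar u\|_\infty<\varepsilon$. If in addition $\bar u\in C^1(Q)$, one can also require $\|u_t-\bar u_t\|_\infty<\varepsilon$.

In Theorem A the energy may jump at $t=0$. The next theorem removes the jump.

**Theorem B (energy identity from time zero).** Let $F$ be the integrand of Theorem A. Let $\bar u\in C^\infty(\overline Q)$ solve (1), with $\bar u_t=0$ on $\partial\Omega$, and let $\varepsilon>0$. Then there are $u_0\in C^1(\overline\Omega)$ with $\|u_0-\bar u(0)\|_{C^1}<\varepsilon$, and infinitely many wild solutions, such that:

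* $u(0)=u_0$, $u(T)=\bar u(T)$, and $u=\bar u$ on $\partial\Omega\times[0,T]$;
* $u_t\in L^2(Q)$ and $Du\in C([0,T];L^2)$;
* (3) holds for all $0\le s<t\le T$;
* any two of these solutions differ at every $t\in(0,T)$.

Call a weak solution *dissipative* if $u\in C(\overline Q)$, $Du\in L^\infty$, $u_t\in L^2$, its lateral boundary values are independent of time, and $\mathcal E(u(t))+\int_0^t\|u_t\|_2^2\le\mathcal E(u(0))$ for a.e. $t$. Theorem B is sharp on the Hölder scale.

**Theorem C.** Let $F$ be any strongly polyconvex integrand, let $\Omega$ be smooth, and let $0<\alpha<1$. Let $u_0\in C^{1,\alpha}(\overline\Omega)$ have smooth boundary values. For all small $T$ there is exactly one dissipative solution with datum $u_0$.

**Theorem D (quadratic growth).**

(a) Given $\Omega,T,\ell$, there is a strongly polyconvex $F$ with bounded derivatives of every order $\ge2$, and with $F(A)=|A|^2/2$ for $|A|\le\ell$, such that the following holds. The conclusions of Theorem A (without its last sentence) and of Theorem B are valid for all $\bar u$ as in those theorems with Lipschitz constant at most $\ell$.

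(b) Let $m=n=2$, and let $F$ be strongly polyconvex with $F(A)\le C(1+|A|^2)$. Every Lipschitz solution vanishing on $\partial\Omega\times(0,T)$ satisfies $\|u(T)\|_2^2\le\|u(0)\|_2^2+C_F|\Omega|T$. So Theorem A fails for $p=2$.

Part (a) strengthens [GKY, Corollary 2.3] within the growth class used there. Remark 10 strengthens [GKY, Theorem 2.1] for general fluxes when $n\ge2$.

### Method and credits

We use Yan's numerical $T_5$-configuration [Y1], and we choose Hessians generically as in [MS, Sz]. Reducible open sets go back to [MSy, K]. Rotating perturbations are due to Nash [N]. Staggered grids and the notion of wild initial data come from [DS]. Theorem C uses the standard relative energy method, as in [DST, KS].

The new ingredients are:

* a controllability argument that replaces the nondegeneracy computations of [GKY];
* a superposition of scales that makes every state accessible;
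* waves that leave the local energy balance almost unchanged;
* a martingale construction of the $C^1$ datum.

## 2. The integrands

### 2.1. Reducible sets

Put $Y=\mathbb M\times\mathbb M$ and $K=K_F=\{(A,DF(A))\}$. For $a\in\mathbb R^n\setminus\{0\}$ define the subspace
$$\Lambda_a=\{(\xi\otimes a,C):\ \xi\in\mathbb R^m,\ Ca=0\},$$
and let $\Lambda=\bigcup_a\Lambda_a$. Since $n\ge2$, $\Lambda$ contains the standard basis of $Y$.

A *splitting* in an open set $V$ replaces $z=\lambda z_1+(1-\lambda)z_2$ by $z_1,z_2$, with weights $\lambda,1-\lambda\in(0,1)$. We require $z_1-z_2\in\Lambda$ and $[z_1,z_2]\subset V$, and we allow $z_1=z_2$. A *laminate from $z$* is a finite tree of splittings with root $z$. Its leaves carry a probability measure $\mu$.

A bounded open set $V$ is *reducible* if from every $z\in V$ there are laminates in $V$ with $\int\operatorname{dist}(\cdot,K)\,d\mu$ arbitrarily small. Finite unions and connected components of reducible sets are reducible.

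Let $F$ be strongly polyconvex and $z=(A,B)$. The function $\xi\mapsto F(A+\xi\otimes a)-\xi\cdot Ba$ is uniformly convex. Its minimizer gives the unique point $P_az$ of $K\cap(z+\Lambda_a)$, which depends smoothly on $(z,a)$. For $s>0$ set
$$\Phi_{a,s}z=P_az+s(z-P_az).$$
Since $P_a\Phi_{a,s}=P_a$, this is a homeomorphism of $Y$ with inverse $\Phi_{a,1/s}$.

**Lemma 1.** Let $W$ be an open ball and $k\ge1$. Suppose each $z\in W$ is sent into $W$ by some composition of $k$ maps $\Phi_{a_i,s_i}$, with $s_i\ge1$ and $\prod s_i\ge2$. Then $W$ lies in a reducible set.

*Proof.* Let $V$ be the union of the sets $\Phi_{a_1,r_1}\circ\dots\circ\Phi_{a_k,r_k}(W)$ over $|a_i|=1$ and $0<r_i\le1$. It is bounded and open, and it contains $W$.

A point $\Phi_{a_1,r_1}z'$ in such a representation, with $r_1<1$, splits in $V$ into $z'$ and $\Phi_{a_1,r}z'$ for any $r\in(0,r_1)$. The weight of $z'$ is at most $r_1$. The other point tends to $K$ as $r\to0$.

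Repeating this, every point of $V$ splits into points arbitrarily close to $K$ and one point of $W$. If we start in $W$, the hypothesis lets us give the latter point weight at most $1/2$. Now iterate. ∎

### 2.2. A stable seed

**Lemma 2.** Let $m\in\{2,3\}$. There is a strongly polyconvex $F_*$, equal to a quadratic polynomial outside a compact set, with $F_*(0)=0$ and $F_*(A)\ge c|A|^2$. Moreover there are $\gamma\in\Lambda$ and $\rho,R,\eta>0$ with the following property. If $F$ is strongly polyconvex and $|DF-DF_*|\le\eta$ for $|A|\le R$, then the ball $\mathbb B_\rho(\gamma)\subset Y$ lies in a set reducible for $F$.

*Proof.* **Step 1: the configuration.** We use the following data. The third entries are deleted when $m=2$, which gives the configuration of [Y1].

| $i$ | $a_i$ | $\xi_i$ | $q_i$ | $\kappa_i$ | $c_i$ | $d_i$ |
|---|---|---|---|---|---|---|
| 1 | (1,0) | (−2,−3,1) | (69,164,0) | 2 | 0 | 58 |
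| 2 | (0,1) | (−5,−5,1) | (165,−82,0) | 3 | −3650 | −7.5 |
| 3 | (1,1) | (1,0,−1) | (404,328,0) | 4 | −3318 | 772 |
| 4 | (1,4) | (1,1,0) | (−95,0,0) | 3 | 5044 | 57 |
| 5 | (2,1) | (0,1,0) | (−189,−246,0) | 2 | 580 | 376 |

Regard $\mathbb R^2$ as a subspace of $\mathbb R^n$ and write $(x,y)^\perp=(-y,x)$. The vectors $\gamma_i=(\xi_i\otimes a_i,q_i\otimes a_i^\perp)\in\Lambda_{a_i}$ sum to zero. Put
$$\pi_1=\pi_6=0,\qquad\pi_{i+1}=\pi_i+\gamma_i,\qquad X_i=(A_i,B_i)=\pi_i+\kappa_i\gamma_i.$$
The matrices $B_i$ vanish outside the upper left $2\times2$ block. These blocks, written by rows, are as follows.

| $i$ | $A_i$ | $B_i$ |
|---|---|---|
| 1 | (−4,0; −6,0) | (0,138; 0,328) |
| 2 | (−2,−15; −3,−15) | (−495,69; 246,164) |
| 3 | (2,−1; −3,−5) | (−1781,1685; −1230,1476) |
| 4 | (2,8; 0,7) | (571,188; −246,492) |
| 5 | (0,0; 2,1) | (189,−378; 246,−492) |

Let $\det$ denote the upper left minor. Direct calculation gives
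$$\big(c_j-c_i-B_i:(A_j-A_i)-d_i\det(A_j-A_i)\big)_{ij}=
\begin{pmatrix}0&2470&26&1992&20\\15.5&0&6&4883.5&8.5\\721&14&0&19&9069\\2196&6917&35&0&30\\148&4&16&26&0\end{pmatrix}.\tag{4}$$
All off-diagonal entries are positive.

**Step 2: controllability.** Let $L_i$ be a linear complement of $\Lambda_{a_i}$. For $a$ near $a_i$, define $\Phi^i_{a,s}$ like $\Phi_{a,s}$, with $X_i+L_i$ in place of $K$.

With $s_i=\kappa_i/(\kappa_i-1)$ we have $\Phi^i_{a_i,s_i}\pi_{i+1}=\pi_i$. The linear part $\mathsf T_i$ of this map is the identity on $L_i$ and multiplication by $s_i$ on $\Lambda_{a_i}$. Note that $s_1=2$ and $\prod s_i=12$.

Run the loop $i=5,4,3,2,1$ a total of $4m$ times, with independent controls $(a,s)$ at each step. This gives a map $\mathcal G(z,\mathbf c)$, with $\mathcal G(0,\mathbf c^0)=0$ at the reference controls $\mathbf c^0$.

*Claim.* For a dense set of symmetric maps $H_1,\dots,H_5$ on $\mathbb M$, the choice $L_i=\operatorname{graph}H_i$ makes $\partial_{\mathbf c}\mathcal G(0,\mathbf c^0)$ surjective.

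This derivative is rational in the $H_i$, so one example suffices. Graphs of symmetric maps are dense among the Lagrangian subspaces for the form $A:B'-A':B$. So it suffices to find an example with Lagrangian complements $L_i$. We choose them to respect the decomposition of $Y$ into a planar block (the first two columns of $A$ and $B$) and one block for each further column.

*The planar block.* Identify it with $\mathbb R^{2m}\otimes\mathbb R^2$ by $(\xi,q)\otimes a\leftrightarrow(\xi\otimes a,q\otimes a^\perp)$. The form becomes $(\xi\cdot q'+\xi'\cdot q)(a\cdot a'^\perp)$.

Let $v_1,\dots,v_{2m}$ be the vectors $(\mathbf e_j,\pm\mathbf e_j)$. For any lines $\ell_{ik}\ne\mathbb Ra_i$, the space $\bigoplus_kv_k\otimes\ell_{ik}$ is a Lagrangian complement. Then
$$\mathsf T_i=\bigoplus_k\big(I+(s_i-1)a_i\otimes b_{ik}\big),$$
where $b_{ik}\perp\ell_{ik}$ is an arbitrary vector with $b_{ik}\cdot a_i=1$.

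For all $k$ take $\ell_{3k}=\ell_{4k}=\ell_{5k}=\mathbb Ra_1$ and $b_{2k}=(1,1)$. Then $\mathsf T_2\mathsf T_3\mathsf T_4\mathsf T_5$ acts on every summand by the same matrix $\mathsf R$, and $\mathsf Ra_1$ is not parallel to $a_1$. Since $\mathsf T_1$ is invertible and preserves $\mathbb Ra_1$, the vector $a_1$ is cyclic for each summand $\mathcal M_k$ of $\mathcal M=\mathsf T_1\cdots\mathsf T_5$. Also
$$\det\mathcal M_k=12,\qquad\operatorname{tr}\mathcal M_k=\operatorname{tr}\mathsf R+b_{1k}\cdot\mathsf Ra_1.$$
Choose the $b_{1k}$ so that these traces are distinct. The characteristic polynomials of the $\mathcal M_k$ are then pairwise coprime.

No entry of $\xi_1\pm q_1$ vanishes, so $\gamma_1$ has a nonzero component in every summand. Hence the vectors $\mathcal M^j\gamma_1$, $0\le j<4m$, span the planar block. Up to sign, they are the derivatives of $\mathcal G$ with respect to the last $s$ of each loop.

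*A column $l\ge3$.* Let $(x,y)\in\mathbb R^m\times\mathbb R^m$ be the $l$-th columns of $(A,B)$. Take $L_i=\{y=h_ix\}$ in this block, with $h_1=1$ and $h_i=0$ otherwise. Then
$$\mathsf T_i(x,y)=(x,\ h_ix+s_i(y-h_ix)).$$
Vary $a=a_i+\alpha\mathbf e_l$. The derivative of $P_a\pi_{i+1}$ is the projection of $((\kappa_i-1)\xi_i\otimes\mathbf e_l,0)$ onto $L_i$ along $\Lambda_{a_i}$. So the derivative of step $i$ is $-(\xi_i,h_i\xi_i)$ in this block, and zero in the others.

The vectors $\xi_3,\xi_4,\xi_5$ span $\mathbb R^m$. Therefore steps $5,4,3$ of the last loop produce all final variations $(\xi,-\xi)$. Those of the preceding loop produce all $(\xi,-13\xi)$. These span the block, which proves the claim.

**Step 3: the integrand.** Put
$$f_i(A)=c_i+B_i:(A-A_i)+d_i\det(A-A_i)+\tfrac12R_i(A-A_i):(A-A_i).$$
Choose small positive definite $R_i$ such that $H_i=D^2f_i$ satisfy the claim. By (4), $f_j(A_j)>f_i(A_j)$ for $i\ne j$.

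Let $f_0(A)=C(|A|^2-C)$, with $C$ so large that $f_0(A_j)<c_j$ and $f_0-f_j\to\infty$ at infinity for $j=1,\dots,5$.

Let $\operatorname{smax}$ be the maximum function on $\mathbb R^6$, convolved with a narrow even mollifier. It is convex, nondecreasing, and at least the maximum. It commutes with adding a constant to all variables. Thus $F_0=\operatorname{smax}(f_0,\dots,f_5)$ is strongly polyconvex. It equals $f_i$ near $A_i$ and $f_0$ near infinity.

Near the reference loop, the maps $\Phi^i_{a,s}$ are therefore the maps $\Phi_{a,s}$ of $F_0$. By the implicit function theorem, there are continuous controls $\mathbf c(z)$ near $\mathbf c^0$ that steer every $z$ near $\pi_1$ exactly to $\pi_1$.

Set
$$F_*(A)=F_0(A_5+A)-c_5-B_5:A-d_5\det A.$$
Since $F_0\ge f_5$, we have $F_*\ge c|A|^2$, and $F_*(0)=0$. The affine map
$$(A,B)\mapsto\big(A-A_5,\ B-B_5-d_5(D\det)(A-A_5)\big)$$
sends $K_{F_0}$ to $K_{F_*}$. Its linear part preserves every $\Lambda_a$, because $(D\det)(\xi\otimes a)\,a=0$. It sends $\pi_1=X_5-\gamma_5$ to a point $\gamma\in\Lambda$. Hence, for $F_*$, continuous controls steer a closed ball $\overline{\mathbb B}_\rho(\gamma)$ to its centre.

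Finally, let $F$ be strongly polyconvex with $DF\to DF_*$ locally uniformly. The minimizers defining $P_az$ then converge locally uniformly in $(z,a)$, because the limiting problem is uniformly convex. So for suitable $R,\eta$, the same controls steer $\overline{\mathbb B}_\rho(\gamma)$ into $\mathbb B_\rho(\gamma)$. Lemma 1 applies. ∎

### 2.3. Superposition of scales

**Proposition 3.**

(a) For $p>2$ there is a strongly polyconvex $F$, with the bounds in Theorem A, such that every compact subset of $Y$ lies in a reducible set.

(b) There is a strongly polyconvex $F$, equal to $|A|^2/2$ near $0$ and with bounded derivatives of all orders $\ge2$, such that $0\in Y$ lies in a reducible set.

*Proof.* We may assume $m\in\{2,3\}$. For larger $m$, divide the rows into groups of two or three and add the corresponding integrands. A product of reducible sets is reducible, since we can split in one factor at a time.

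(a) Let $g=\chi\circ F_*$. Here $\chi$ is smooth and convex, $\chi=0$ on $(-\infty,\tau]$, and $\chi'=1$ on $[2\tau,\infty)$. For small $\tau>0$ we have $|Dg-DF_*|\le\eta/3$.

The function $g$ is a nonnegative smooth convex function of $(A,\det A)$, and this convex function vanishes near $(0,0)$. Also $g$ is quadratic near infinity, so $|Dg(A)|\le C|A|$. Define
$$F(A)=\epsilon(1+|A|^2)^{p/2}+\sum_{k\ge0}\lambda^{pk}g\big((-\lambda)^{-k}A\big),\qquad\lambda>1.$$
The sum is locally finite, and $F$ is strongly polyconvex. Only terms with $\lambda^k\le C|A|$ contribute. Only boundedly many contribute to derivatives of order $\ge3$. This gives the growth bounds.

Put $F_k(A)=\lambda^{-pk}F((-\lambda)^kA)$. For large $\lambda$ and $|A|\le R$,
$$F_k(A)=g(A)+\epsilon(\lambda^{-2k}+|A|^2)^{p/2}+\sum_{j=1}^k\lambda^{-pj}g\big((-\lambda)^jA\big).$$
The gradient of the last sum is at most $CR\sum_{j\ge1}\lambda^{-(p-2)j}$. So for large $\lambda$ and small $\epsilon$, Lemma 2 applies to every $F_k$.

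The map $S(A,B)=-(\lambda A,\lambda^{p-1}B)$ preserves each $\Lambda_a$, and $K_F=S^kK_{F_k}$. Hence $S^k\mathbb B_\rho(\gamma)$ lies in a set $V_k$ reducible for $F$. Moreover
$$S^2+(\lambda+\lambda^{p-1})S+\lambda^pI=0.$$
Thus $0$ belongs to $\Delta_k=\operatorname{conv}\{S^k\gamma,S^{k+1}\gamma,S^{k+2}\gamma\}$. This triangle lies in a single subspace $\Lambda_a$.

Let $z\in S^k\mathbb B_\rho(0)$. Any point of $z+\Delta_k$ splits into the points $z+S^j\gamma$, $j=k,k+1,k+2$. These lie in $V_j$, because $S^k\mathbb B_\rho(0)\subset S^j\mathbb B_\rho(0)$. Therefore
$$V_k\cup V_{k+1}\cup V_{k+2}\cup\big(S^k\mathbb B_\rho(0)+\Delta_k\big)$$
is reducible. It contains $S^k\mathbb B_\rho(0)$, and these sets exhaust $Y$.

(b) Apply the same argument to $\epsilon|A|^2+\sum_{k=0}^2\lambda^{3k}g((-\lambda)^{-k}A)$, and divide by $2\epsilon$. ∎

### 2.4. Adding the energy variable

We define splittings and reducibility in $Y\times\mathbb R$ in the same way, using the cone $\Lambda\times\mathbb R$ and the set
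$$\widehat K=\{(A,DF(A),F(A))\}.$$
Write $E=\mathbf e_1\otimes\mathbf e_1$.

**Lemma 4.** Let $V\subset Y$ be connected and reducible, with $V\cap K\neq\emptyset$. There are locally Lipschitz functions $e_-<e_+$ on $V$ such that
$$U=\{(z,e):z\in V,\ e_-(z)<e<e_+(z)\}$$
is connected and reducible. Moreover:

(i) $e_-(A,B)\le F(A)$ on $V\cap K$, and $e_-\le\sup_{(A,B)\in V_0}F(A)$ on any reducible $V_0\subset V$.

(ii) $e_+(A,B)\ge F(A)+\nu t^2$ whenever the segment with endpoints $(A\pm tE,B)$ lies in $V$.

*Proof.* A sequence of laminates in $V$ from $z$, each extending the previous tree, defines a bounded martingale $z_k=(A_k,B_k)$. Call it *complete* if its almost sure limit lies in $K$. By reducibility, every laminate extends to a complete sequence. Let $e_-(z)$ and $e_+(z)$ be the infimum and supremum of $\mathbb EF(A_\infty)$ over complete sequences from $z$.

Statement (i) is immediate. For (ii), split first into $(A\pm tE,B)$, and use (2) and rank-one convexity.

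Concatenating sequences shows that $e_-$ is convex and $e_+$ is concave along $\Lambda$-segments in $V$. Both are bounded, so separate convexity and concavity make them locally Lipschitz.

The difference $e_+-e_-$ is nonnegative and separately concave, so its zero set is open and closed. It is positive on $V\cap K$ by (i) and (ii), hence positive on all of $V$. Thus $U$ is open and connected.

Let $(z,e)\in U$. Choose two complete sequences from $z$, one with $\mathbb EF(A_\infty)<e$ and one with $\mathbb EF(A_\infty)>e$. For each, let $y_k$ be the conditional expectation of $F(A_\infty)$ given the $k$-th tree. Then $y_k\in[e_-(z_k),e_+(z_k)]$, and $\mathbb E\operatorname{dist}((z_k,y_k),\widehat K)\to0$.

Stop at a large $k$. Move the finitely many values $y_k$ slightly into the open intervals, and assign values to the inner vertices by averaging. By convexity of $e_-$ and concavity of $e_+$, all lifted segments lie in $U$.

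We obtain laminates in $U$ from $(z,e')$ and $(z,e'')$, with $e'<e<e''$ and with small mean distance to $\widehat K$. Precede them by a splitting of $(z,e)$ in the $e$-direction. ∎

We shall use two consequences.

**(U1)** For $F$ from Proposition 3(a) and any $L$, some connected reducible $U$ contains a set $\{|z|\le L\}\times[e_*-L,e_*+L]$.

Indeed, fix a connected reducible $V_0\supset\{|z|\le L\}$. Take a connected reducible $V\supset V_0\cup\{|z|\le L+t\}$ with $t$ large, and use (i) and (ii).

**(U2)** Suppose $V$ contains the graph of $DF$ over a nonempty compact set $\mathcal A$. Then there are a bounded open $\mathcal O\supset\mathcal A$ and $c>0$ such that $U$ contains
$$\mathcal N=\{(A,B,e):\ A\in\mathcal O,\ \ e-F(A)<c,\ \ |B-DF(A)|<c\,(e-F(A))\}.$$

Indeed, near that part of the graph we have $e_-\le F(A)+C|B-DF(A)|$ and $e_+\ge F(A)+c_0$, with $c_0>0$.

## 3. Convex integration with the energy identity

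Let $J=(0,T)$ or $[0,T)$. A *triple* is a smooth $(u,B,e)$ on $\Omega\times J$ with $u_t=\operatorname{div}B$. Its *state* is $Z=(Du,B,e)$. Its *defect* is
$$\mathcal D=B:Du_t-e_t=\operatorname{div}(B^Tu_t)-|u_t|^2-e_t.$$
We want to reach $Z\in\widehat K$ and $\mathcal D=0$. A *perturbation* is a compactly supported triple $(u',B',e')$ that is added to a given one.

**Lemma 5 (spirals).** Given a triple, real $b,\delta\in C_c^\infty(\Omega\times J)$ and an index $l$, there are perturbations, indexed by $N$ and supported in $\operatorname{supp}b\cup\operatorname{supp}\delta$, such that
$$u',\quad Du',\quad e',\quad|B'|-|b|,\quad|u'_t|-|\delta|,\quad\mathcal D_{\rm new}-\mathcal D-\partial_l(b\delta)+\delta^2$$
all tend to zero uniformly as $N\to\infty$.

*Proof.* We perturb only the first two target components, which we identify with $\mathbb C$. Choose $l'\ne l$ and put
$$\vartheta=Nx_{l'}+N^2t,\qquad\Psi=\frac{\exp(i\vartheta)}{iN^2}\Big(b\,\mathbf e_l+\frac{\delta-\partial_lb}{iN}\,\mathbf e_{l'}\Big).$$
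Let $u'=\operatorname{div}\Psi$ and $B'=\Psi_t$. Then $u'_t=\operatorname{div}B'$, $|u'|+|Du'|\le C/N$, and
$$u'_t=\exp(i\vartheta)\big(\delta+O(N^{-1})\big),\qquad B'=\exp(i\vartheta)\big(b\,\mathbf e_l+O(N^{-1})\big).$$
Here the remainders are $O(N^{-1})$ in $C^1$. The phases cancel in $B'^Tu'_t=\operatorname{Re}(\overline{B'}u'_t)$. Hence
$$B':Du'_t=\operatorname{div}(B'^Tu'_t)-|u'_t|^2=\partial_l(b\delta)-\delta^2+O(N^{-1}).$$

The cross terms have the form $B:Du'_t+B':Du_t=\operatorname{Re}(N\exp(i\vartheta)f_N)$, with $f_N$ bounded in $C^1$. The choice $e'=\operatorname{Re}(\exp(i\vartheta)f_N/(iN))$ cancels them up to $O(N^{-1})$. ∎

**Lemma 6 (waves).** Let $|a|=1$. Let $\Xi(x,t,y)=(\xi\otimes a,C,h)$ be smooth with values in $\Lambda_a\times\mathbb R$, compactly supported in $(x,t)$, and 1-periodic with mean zero in $y$. Any triple has perturbations, supported in a prescribed neighbourhood of that support, such that
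$$u',\qquad u'_t,\qquad Z'-\Xi(x,t,Na\cdot x),\qquad\mathcal D_{\rm new}-\mathcal D$$
tend to zero uniformly as $N\to\infty$.

*Proof.* Superscripts denote iterated mean-zero primitives in $y$, evaluated at $y=Na\cdot x$. Put $\Psi=N^{-2}\xi^{(2)}\otimes a$ and
$$u'=\operatorname{div}\Psi,\qquad e'=N^{-1}\operatorname{div}(h^{(1)}a),$$
$$B'_{ik}=\partial_t\Psi_{ik}+N^{-1}\sum_l\partial_l\big(C^{(1)}_{ik}a_l-C^{(1)}_{il}a_k\big).$$
Then $u'_t=\operatorname{div}B'$. Since $Ca=0$, the quantities $u'$, $u'_t$ and $Z'-\Xi$ are $O(N^{-1})$. The defect changes by
$$(B+B'):Du'_t+B':Du_t-e'_t=\operatorname{div}j+O(N^{-1}),$$
where
$$j=(B+B')^Tu'_t+N^{-1}\big(C^{(1)}:Du_t-\partial_th^{(1)}\big)a=O(N^{-1}).$$

Fix a cutoff $\chi$ equal to $1$ on the support of $\Xi$. For $l=1,\dots,n$ in turn, apply Lemma 5 with $\delta=N^{-1/2}\chi$ and $b=-N^{1/2}j_l$. Use frequencies so high that the errors are at most $1/N$. This removes $\operatorname{div}j$, and all other changes are $O(N^{-1/2})$. ∎

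We say that a perturbation can be taken *negligible* if the following can be made arbitrarily small at once:

* $\|u'\|_\infty$, $\|u'_t\|_\infty$ and $\|\mathcal D_{\rm new}-\mathcal D\|_\infty$;
* finitely many prescribed quantities $\sup_t|\int_\Omega Z'\cdot\varphi\,dx|$, where each $\varphi$ is continuous on $\Omega\times J$ or lies in $L^2(\Omega)$.

By the Riemann–Lebesgue lemma, the perturbations of Lemma 6 can be taken negligible.

From now on $U$ is connected and reducible, and $J=(0,T)$. Fix $Z^\pm\in U$ with different first components $A^\pm$.

**Lemma 7.** Let a triple have state in $U$. Let $I\subset(0,T)$ be a compact interval and $\eta>0$. There is a perturbation, which can be taken negligible, whose new state $\tilde Z$ lies in $U$ and satisfies the following.

(i) $\int_\Omega\operatorname{dist}(\tilde Z(x,t),\widehat K)\,dx<\eta$ for all $t\in I$.

(ii) There is a finite family of compact sets of positive measure with this property: for each $t\in I$, every ball of radius $\eta$ in $\Omega$ contains members $\omega^\pm$ on which $|\tilde Z(\cdot,t)-Z^\pm|<\eta$.

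*Proof.* Let $\eta'\ll\eta$. From each $z\in U$ there is a laminate $\mu_z$ in $U$ with mean distance less than $\eta'$ from $\widehat K$, and with $Z^\pm$ among its leaves.

To see this, split $z$ into three copies of itself, two of them of tiny weight, and reduce the heavy copy. Join the light copies to $Z^\pm$ by polygonal paths in $U$ with short edges in coordinate directions. Each edge can be followed by a symmetric splitting.

Choose $\rho_z\in(0,\eta')$ so that the $\rho_z$-neighbourhoods of all segments of $\mu_z$ lie in $U$. The sets $\{|Z-z|<\rho_z\}$ form an open cover of $Q$.

Take finitely many small disjoint closed cubes in $\Omega$, each of diameter and measure less than $\eta'$, that cover $\Omega$ up to measure $\eta'$. For each cube, cut $I$ into short closed intervals by removing small gaps. Choose the gaps of different cubes to be disjoint.

If the cubes and intervals are small enough, each of the resulting disjoint boxes $\omega\times I'$ lies in a member of the cover. At every $t\in I$ the boxes cover $\Omega$ up to measure $2\eta'$. We treat the boxes in disjoint neighbourhoods.

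Suppose $|Z-z|<\rho$ on $\omega\times I'$, where $\rho=\rho_z$. Let $z=\lambda z_1+(1-\lambda)z_2$ be the first splitting of $\mu_z$. Choose a smooth 1-periodic function $f$ with mean zero and values in $[-\lambda,1-\lambda]$. We require it to equal $1-\lambda$ and $-\lambda$ on closed intervals of lengths close to $\lambda$ and $1-\lambda$, respectively.

Apply Lemma 6 with $\Xi=\chi(x,t)f(y)(z_1-z_2)$. Here $0\le\chi\le1$, $\chi=1$ on the box, and $\chi$ is supported where $|Z-z|<\rho$.

For large $N$ the new state lies in $U$. It is within $\rho$ of $z_i$ on $\omega_i\times I'$, where $\omega_1,\omega_2\subset\omega$ are disjoint compact sets with measures close to $\lambda|\omega|$ and $(1-\lambda)|\omega|$.

These are again compact product sets, so we can repeat the step through the whole finite tree. This gives (i) and (ii) when $\eta'$ is small enough. ∎

**Proposition 8.** Let $(\underline u,\underline B,\underline e)$ be a triple on $Q$ with state in $U$, defect $\underline{\mathcal D}>0$, and $\underline u\in C(\overline Q)$. Suppose $\underline u_t$ and $\underline{\mathcal D}$ are bounded on $\Omega\times I$ for each compact $I\subset(0,T)$. Suppose also that the triple satisfies
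$$\int_Q\big(e\phi_t-|u_t|^2\phi-u_t\cdot B\nabla\phi\big)=\int_Q\mathcal D\phi\qquad\forall\phi\in C_c^\infty(\mathbb R^n\times(0,T)).\tag{5}$$
Then for every $\varepsilon>0$ there are infinitely many wild solutions, pairwise different at every $t\in(0,T)$, such that:

* $u=\underline u$ on $\partial Q$ and $\|u-\underline u\|_\infty<\varepsilon$;
* $|u_t-\underline u_t|\le8\sqrt{\underline{\mathcal D}}$;
* $\int_\Omega(F(Du)-\underline e)\,dx\to0$ as $t\to0$ and as $t\to T$.

*Proof.* Every perturbation preserves (5), by integration by parts.

Take increasing compact sets $\mathcal C_k$ whose interiors exhaust $Q$. Take cutoffs $0\le\chi_k\le1$, equal to $1$ on $\mathcal C_k$ and supported in $\mathcal C_{k+1}$. Let compact intervals $I_k$ exhaust $(0,T)$, and let $(\varphi_i)$ be dense in $L^2(\Omega)$. Let $\epsilon(x,t)\le\varepsilon/2$ be any positive continuous function on $Q$.

At stage $k$, first apply Lemma 5 with $b=0$ and $\delta=\chi_k\sqrt{3\mathcal D_{k-1}/4}$. Then apply Lemma 7 with $I_k$ and $\eta=2^{-k}$. We can arrange that:

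1. $Z_k\in U$, $0<\mathcal D_k<2\underline{\mathcal D}$, and $\mathcal D_k\le\mathcal D_{k-1}/2$ on $\mathcal C_k$.
2. $|u_k-u_{k-1}|\le2^{-k}\epsilon$ and $|\partial_t(u_k-u_{k-1})|\le\chi_k\sqrt{\mathcal D_{k-1}}+2^{-k}\sqrt{\underline{\mathcal D}}$.
3. $\sup_t|\int_\Omega(Z_k-Z_{k-1})\cdot\varphi\,dx|\le2^{-k}$ for $\varphi=\varphi_i$ and $\varphi=Z_i$, $i<k$.
4. The averages of $Z_k-Z_{k-1}$ over the sets from Lemma 7(ii) at earlier stages are at most $2^{-k}$ in norm, for all $t$.

By 1 and 2, $u_k\to u$ uniformly on $\overline Q$, and $\partial_tu_k\to u_t$ and $\mathcal D_k\to0$ locally uniformly. At a given point, the defect is at least halved at every stage after the first one with $\chi_k\ne0$. Summing gives $|\partial_tu_k-\underline u_t|\le8\sqrt{\underline{\mathcal D}}$.

By 3, $Z_k(t)\rightharpoonup Z(t)$ in $L^2(\Omega)$, uniformly in $t$. Also $|\langle Z(t)-Z_i(t),Z_i(t)\rangle|\le2^{-i}$. So the norms converge, and $Z_k(t)\to Z(t)$ strongly for every $t$. By Lemma 7(i),
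$$Z(t)=(Du,DF(Du),F(Du))(t)\quad\text{a.e. in }\Omega,\text{ for every }t.$$
Thus $u$ solves (1). Moreover $\mathcal E(u(t))-\int_\Omega\underline e$ is a uniform limit of continuous functions with compact support in $(0,T)$. This gives the limits at $0$ and $T$, and the continuity of $\mathcal E(u(t))$.

By (2) and the weak-* continuity of minors,
$$v_j\overset{*}{\rightharpoonup}v\text{ in }W^{1,\infty},\quad\mathcal E(v_j)\to\mathcal E(v)\quad\Longrightarrow\quad Dv_j\to Dv\text{ in }L^2.\tag{6}$$
This proves (W1). By dominated convergence, (5) holds in the limit with $\mathcal D=0$. Together with (W1), this gives (W2).

Fix $t$ and a nonempty open subset of $\Omega$. By Lemma 7(ii) and 4, it contains sets on which the averages of $Du(t)$ are arbitrarily close to $A^+$ and to $A^-$. This gives (W3).

In particular $u(t)\ne\underline u(t)$ for every $t\in(0,T)$. Repeat the construction with $\epsilon(x,t)\le\frac12\|u(t)-\underline u(t)\|_\infty$, and continue inductively. The resulting solutions differ at every time. ∎

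## 4. Arbitrary data

**Lemma 9.** Let $\bar u$ have Lipschitz constant at most $\ell$, with $\ell>0$. There is a smooth pair $(u,B)$ on $Q$ with
$$u_t=\operatorname{div}B,\qquad |Du|+|u_t|+|B|\le C_\Omega\ell,$$
such that $u\in C(\overline Q)$, $u=\bar u$ on $\partial Q$, and $\|u-\bar u\|_\infty$ is arbitrarily small. If $\bar u\in C^1(Q)$, then $\|u_t-\bar u_t\|_\infty$ can also be made arbitrarily small.

*Proof.* Take a locally finite partition of unity $(\psi_k)$ on $Q$. Replace $\bar u$ by $\sum\psi_k(\bar u*\varrho_k)$, with very narrow mollifiers $\varrho_k$. This keeps the boundary values and at most doubles the derivative bound. So we may assume $\bar u\in C^1(Q)$.

Let $v(\cdot,t)$ be the gradient of the Newtonian potential of $1_\Omega\bar u(\cdot,t)$. Then $v\in C^1(Q)$, $\operatorname{div}v=\bar u$, and $|v_t|\le C_\Omega\ell$. Put
$$v^*=\sum\psi_k(v*\varrho_k),\qquad u=\operatorname{div}v^*,\qquad B=v^*_t.$$
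Then
$$u-\bar u=\sum_k\big[\psi_k(\bar u*\varrho_k-\bar u)+(v*\varrho_k-v)\nabla\psi_k\big].$$
Each summand tends to zero in $C^1$ as $\varrho_k$ narrows. So $u-\bar u$, its first derivatives, and $B-v_t$ can be made smaller than any given positive continuous function on $Q$. ∎

**Proof of Theorem A.** Take $F$ from Proposition 3(a) and $(u,B)$ from Lemma 9. Let $\eta>0$ and put
$$j=B^Tu_t,\qquad e=e_*-\int_{T/2}^t\big(|u_t|^2+(n+1)\eta^2\big)\,ds.$$
Then $\mathcal D=(n+1)\eta^2+\operatorname{div}j$. The left side of (5) equals $\int_Q((n+1)\eta^2\phi-j\cdot\nabla\phi)$.

Choose a locally finite family $\psi_k\in C_c^\infty(Q)$, with bounded overlap and $\sum\psi_k^2=1$. For each pair $(k,l)$ in turn, apply Lemma 5 with
$$\delta=\eta\psi_k,\qquad b=-\psi_kj_l/\eta,$$
and with small summable errors. The result is a smooth triple with $\eta^2/2\le\underline{\mathcal D}\le2\eta^2$.

The step $(k,l)$ changes the left side of (5) by
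$$\int_Q\big(\psi_k^2j_l\,\partial_l\phi-\eta^2\psi_k^2\phi+r_{kl}\phi\big),$$
where $r_{kl}$ is its error in the defect. Summing by dominated convergence shows that the new triple satisfies (5). It also satisfies
$$|D\underline u|\le C\ell,\quad|\underline B|\le C(\ell+\ell^2/\eta),\quad|\underline u_t-u_t|\le C\eta,\quad|\underline e-e_*|\le CT(\ell^2+\eta^2).\tag{7}$$

The constant $e_*$ has played no role so far. By (U1), we can choose it and $U$ so that the state lies in $U$. Proposition 8 now gives Lipschitz wild solutions with the required properties. For the last assertion of the theorem, take $\eta$ small. ∎

**Remark 10 (general fluxes).** Let $m\ge1$, $n\ge2$, and let $\sigma:\mathbb M\to\mathbb M$ be continuous. Let $V$ be connected and reducible with respect to the graph of $\sigma$. Suppose $(\bar u,\bar v)\in C^1(\overline Q)$ satisfies $\bar u=\operatorname{div}\bar v$ and $(D\bar u,\bar v_t)\in V$.

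Smooth $\bar v$ as in Lemma 9, and run Section 3 with $e$, $\mathcal D$ and all spirals deleted. This gives infinitely many Lipschitz solutions of $u_t=\operatorname{div}\sigma(Du)$ with $u=\bar u$ on $\partial Q$. They satisfy (W3), $u_t$ is continuous, and $(u,u_t)$ is uniformly close to $(\bar u,\bar u_t)$.

Under Condition $O_N$, the open set $\Sigma(1)$ of [GKY, §3.3] is reducible. Indeed, each of its points splits into two points on $\mathcal T_N$-configurations in $\Sigma(1)$ whose vertices are arbitrarily near the graph. One then goes around these configurations repeatedly. So for $n\ge2$ we recover [GKY, Theorem 2.1], with irregularity on every time slice.

## 5. Initial data of class $C^1$

Let $\bar u$ be as in Theorem B. Take $\mathcal N\subset U$ from (U2), with $\mathcal A=D\bar u(\overline Q)$.

Choose $\theta_0\in C^\infty(\mathbb R^n)$ with $\{\theta_0>0\}=\Omega$ and $0\le\theta_0\le\Theta_0$. The small constant $\Theta_0\le c/2$ is fixed below. On $\Omega\times[0,T)$ consider the triple
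$$\big(\bar u,\ DF(D\bar u),\ F(D\bar u)+(1-t/T)\theta_0\big).\tag{8}$$
Its state lies in $\mathcal N$, and its defect is $\theta_0/T>0$. It satisfies (5), because $\bar u_t=0$ on $\partial\Omega$.

Call a triple *admissible* if it differs from (8) by a perturbation, its state lies in $\mathcal N$, and its defect is positive. Perturbations may now be nonzero at $t=0$. The *initial excess*
$$\theta(x)=e(x,0)-F(Du(x,0))$$
is positive in $\Omega$ and tends to zero at $\partial\Omega$. We shall drive it to zero by changing the initial value.

**Lemma 11 (resetting the stress).** Given an admissible triple, a compact $S\subset\Omega$ and $\eta>0$, there is a perturbation supported in $\{t<\eta\}$, with $|u'|+|Du'|+|e'|<\eta$, such that the new triple is admissible and $|B-DF(Du)|<\eta$ on $S\times\{0\}$.

*Proof.* Take cutoffs $\chi,\tilde\chi\in C_c^\infty(\Omega;[0,1])$, with $\chi=1$ on $S$ and $\tilde\chi=1$ on $\operatorname{supp}\chi$. Take $\zeta\in C_c^\infty([0,1);[0,1])$ with $\zeta(0)=1$. Put
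$$R=\chi\,(DF(Du)-B)(\cdot,0),\qquad \beta(t)=\int_t^\infty\zeta(s/\tau)\,ds\le\tau,$$
$$u'=-\beta\operatorname{div}R,\qquad B'=\zeta(t/\tau)R,\qquad e'=C\tilde\chi\beta.$$
The defect changes by
$$\zeta(t/\tau)\big[(B+B'):D\operatorname{div}R+R:Du_t+C\tilde\chi\big].$$
This is nonnegative for a constant $C$ independent of small $\tau$.

Where the state changes, it is within $O(\tau)$ of the compact set
$$\{(Du,B+sR,e)(x,0):x\in\operatorname{supp}\tilde\chi,\ 0\le s\le1\}\subset\mathcal N.$$
Now take $\tau$ small. ∎

**Lemma 12 (reducing the excess).** There is $\kappa\in(0,1)$, depending only on $F$ and $\mathcal O$, with the following property. Let an admissible triple satisfy $\theta\le\Theta\le c/2$. Suppose the closed $\sqrt\Theta$-neighbourhood of $Du(\Omega,0)$ lies in $\mathcal O$. Then for each $\eta>0$ there is a perturbation supported in $\{t<\eta\}$ such that the new triple is admissible and
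$$\theta_{\rm new}\le\kappa\Theta,\qquad|Du'(\cdot,0)|\le\sqrt\Theta,\qquad|u'|<\eta,\qquad\sup_t\Big|\int_\Omega e'\,dx\Big|<\eta.$$

*Proof.* Let $L\ge\max(1,2\nu)$ bound $D^2F$ on $\mathcal O$, and put $r^2=\Theta/(16L)$. Choose $\chi\in C_c^\infty(\{\theta>\Theta/4\};[0,1])$ with $\chi=1$ on $\{\theta\ge\Theta/2\}$. Fix $h\in(0,1/2)$ with $Lrh<c\Theta/8$.

*A bounded martingale with small steps.* Define functions of $y_1,y_2,\ldots\in\mathbb R/\mathbb Z$ by
$$w_0=0,\qquad w_{j+1}=w_j+h(1-w_j^2)\sin2\pi y_{j+1}.$$
Then $|w_j|<1$. Let $\langle\cdot\rangle_j$ denote the average over all $y_i$ with $i>j$. By Jensen's inequality,
$$\langle w_{j+1}^2\rangle_0-\langle w_j^2\rangle_0\ge\tfrac{h^2}2\big(1-\langle w_j^2\rangle_0\big)^2.$$
So we can fix $k$ with $\langle w_k^2\rangle_0\ge1/2$. For $0\le j\le k$ set
$$A_j=Du(x,0)+r\chi(x)w_jE,\qquad e_j=e(x,0)+\langle F(A_k)\rangle_j-\langle F(A_k)\rangle_0.$$
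The increments $(A_{j+1}-A_j,e_{j+1}-e_j)$ have mean zero in $y_{j+1}$. They vanish outside $\operatorname{supp}\chi$. Moreover
$$e_j-F(A_j)=\theta+\big[\langle F(A_k)\rangle_j-F(A_j)\big]-\big[\langle F(A_k)\rangle_0-F(A_0)\big].$$
Each bracket lies in $[0,Lr^2/2]=[0,\Theta/32]$. By (2), the second is at least $\nu r^2\chi^2/2$. The first vanishes for $j=k$. Consequently
$$e_k-F(A_k)\le\Big(1-\frac\nu{32L}\Big)\Theta\quad\text{on }\Omega.\tag{9}$$

For $x\in\operatorname{supp}\chi$, consider the segment from $(A_j,DF(A_j),e_j)$ to $(A_{j+1},DF(A_j),e_{j+1})$. Along it,
$$\Theta/8\le e-F(A)\le3\Theta/2<c,\qquad|B-DF(A)|\le Lrh<c\Theta/8.$$
So all these segments lie in a compact subset $\Gamma$ of $\mathcal N$.

*Realization.* Suppose inductively that we have an admissible triple for which $(Du,e)(x,0)$ is very close to $(A_j,e_j)$, evaluated at $y_i=N_ix_1$ for $i\le j$. For $j=0$ this holds exactly.

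First apply Lemma 11 with $S=\operatorname{supp}\chi$. Then apply Lemma 6 with $a=\mathbf e_1$, frequency $N_{j+1}$, and
$$\Xi(x,t,y)=\zeta(t/\tau)\,(A_{j+1}-A_j,\ 0,\ e_{j+1}-e_j)(x,N_1x_1,\dots,N_jx_1,y).$$
If $\tau$ is small, $Z+\Xi$ stays close to $\Gamma$ on the support of $\Xi$. So for large $N_{j+1}$ the new triple is admissible, and the inductive statement holds for $j+1$.

There are only $k$ steps, and the error added in each is arbitrarily small. Hence (9) gives the lemma with $\kappa=1-\nu/(64L)$. The bound on $Du'(\cdot,0)$ follows from $r\le\sqrt\Theta/4$. The bounds on $u'$ and $\int e'$ follow from Lemma 11 and from negligibility of the waves. ∎

**Proof of Theorem B.** Put $\Theta_i=\kappa^i\Theta_0$. Choose $\Theta_0$ so small that $\sum\sqrt{\Theta_i}$ is less than both $\varepsilon/2$ and $\operatorname{dist}(\mathcal A,\partial\mathcal O)$. Starting from (8), apply Lemma 12 repeatedly, with $\Theta=\Theta_i$ and with $\sum\eta_i<\min(\varepsilon,T)/2$.

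For each $\tau>0$, only finitely many perturbations meet $\{t\ge\tau\}$. So the limit is a smooth triple on $Q$ satisfying all hypotheses of Proposition 8. It agrees with $\bar u$ on the lateral boundary and at $t=T$.

The initial values converge in $C^1(\overline\Omega)$ to a map $u_0$ with $\|u_0-\bar u(0)\|_{C^1}<\varepsilon$.

The continuous functions $t\mapsto\int_\Omega e\,dx$ converge uniformly on $[0,T]$, and the initial excess tends to zero uniformly. Hence $\int_\Omega\underline e\,dx\to\mathcal E(u_0)$ as $t\to0$. By (8), $\int_\Omega\underline e\,dx\to\mathcal E(\bar u(T))$ as $t\to T$.

For the solutions given by Proposition 8, $\mathcal E(u(t))$ is therefore continuous on $[0,T]$. By (6), $Du\in C([0,T];L^2)$. Letting $s\to0$ and $t\to T$ in (3) with $\phi=1$ gives $u_t\in L^2(Q)$. Then (3) extends to the endpoints for every $\phi$. ∎

**Proof of Theorem D(a).** Take $F$ from Proposition 3(b). Lemma 4 gives a connected reducible $U$ containing a point $(0,0,e_*)$.

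For small $\ell$, the choice $\eta=\ell$ in (7) puts the state in $U$. Also (U2) applies when $D\bar u$ is small. So the proofs of Theorems A and B work for small $\ell$.

The scaling $u\mapsto Lu$, $F\mapsto L^2F(\cdot/L)$ gives any prescribed $\ell$. ∎

## 6. Sharpness

**Proof of Theorem C.** *Existence.* Choose a large $q$ and $\mu\in(1/q,1)$ with
$$1+n/q<2\mu-2/q<1+\alpha.$$
Subtract a smooth extension of the boundary values. Then (1) becomes a quasilinear equation in $L^q$, with domain $W^{2,q}\cap W_0^{1,q}$.

The trace space for the time weight $t^{1-\mu}$ consists of the maps in $B^{2\mu-2/q}_{qq}$ that vanish on $\partial\Omega$. It contains the datum and embeds in $C^1(\overline\Omega)$, so the coefficients are smooth functions on it. The frozen Dirichlet operators have continuous coefficients satisfying the Legendre–Hadamard condition. They therefore have maximal $L^q$-regularity [PS, Chapter 6].

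Under these hypotheses, the local existence and time regularity theorems [PS, Theorems 5.1.1 and 5.2.1] give, for small $T$, a solution $\bar u\in C([0,T];C^1(\overline\Omega))$ with
$$t^{1-\mu}\bar u_t\in L^q(0,T;L^q),\qquad t^{2-\mu}\bar u_t\in L^q(0,T;W^{2,q}\cap W^{1,q}_0).$$
Put $\beta=\frac12+\frac n{2q}$. The Gagliardo–Nirenberg inequality gives $t^{1-\mu+\beta}\|D\bar u_t\|_\infty\in L^q(0,T)$. Since $\mu>\beta+1/q$, Hölder's inequality yields
$$\int_0^T\|D\bar u_t\|_\infty\,dt<\infty.\tag{10}$$
In particular $\bar u$ satisfies the energy identity, and so it is dissipative.

*Uniqueness.* Let $u$ be dissipative with the same data, and put $w=u-\bar u$. Define
$$H(t)=\int_\Omega\big(F(Du)-F(D\bar u)-DF(D\bar u):Dw\big).$$
Mollifying $w$ in time shows that
$$\frac d{dt}\int_\Omega DF(D\bar u):Dw=\int_\Omega\big(D^2F(D\bar u)D\bar u_t:Dw-\bar u_t\cdot w_t\big).$$
Combine this with the energy relations for $u$ and $\bar u$, and test the equation for $w$ with $\bar u_t$. For a.e. $t$ we obtain
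$$\begin{aligned}H(t)+\int_0^t\|w_t\|_2^2&\le\int_0^t\!\!\int_\Omega D\bar u_t:\big(DF(Du)-DF(D\bar u)-D^2F(D\bar u)Dw\big)\\&\le C\int_0^t\|D\bar u_t\|_\infty\|Dw\|_2^2.\end{aligned}$$

Approximate $d(D\bar u)$ uniformly on $\overline Q$ by a smooth $\tilde d$. Minors are divergences, so $|\int_\Omega\tilde d\cdot M(Dw)|\le C\|w\|_2\|Dw\|_2$. Then (2) gives
$$H\ge\tfrac\nu2\|Dw\|_2^2-C\|w\|_2^2.$$
Testing the equation for $w$ with $w$ gives $\|w(t)\|_2^2\le C\int_0^t\|Dw\|_2^2$. Altogether,
$$\|Dw(t)\|_2^2\le C\int_0^t\big(1+\|D\bar u_t\|_\infty\big)\|Dw\|_2^2.$$
By (10) and Gronwall's lemma, $w=0$. ∎

**Proof of Theorem D(b).** Put $X=t\operatorname{diag}(1,\pm1)$ in (2) and let $t\to\infty$. Quadratic growth shows that the scalar function $d$ is bounded. Let $d_-$ and $d_+$ be its infimum and supremum.

Apply (2) at two fixed matrices at which $d$ is within $\nu$ of $d_-$ and of $d_+$, respectively. Since $|\det A|\le|A|^2/2$, we get $F(A)\ge d_\pm\det A-C$. Hence
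$$F(A)\ge s\det A-C\qquad\text{for all }s\in[d_-,d_+].$$
Now use (2) with $X=-A$, and choose $s=d_++d_--d(A)$. This gives
$$DF(A):A\ge F(A)-F(0)+d(A)\det A\ge(d_++d_-)\det A-C'.$$
For zero lateral data we have $\int_\Omega\det Du=0$. Testing (1) with $u$ therefore gives $\frac d{dt}\|u\|_2^2\le2C'|\Omega|$. ∎
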